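# Leading logarithms in positronium properties to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The highest power of $\ln\alpha$ is determined, in every order of perturbation theory, for the ground-state hyperfine splitting of positronium and for both of its decay rates. The three series are summed by solutions of an Airy equation. The first new term in the splitting is $\left[\frac19+\frac{16+9\ln2}{12\pi^2}\right]m\alpha^8\ln^2\alpha=7.19$ kHz. The $\alpha^4\ln^2\alpha$, $\alpha^5\ln^3\alpha$ and $\alpha^6\ln^4\alpha$ corrections to each decay rate are also given explicitly.

## 1. Introduction

The hyperfine splitting (HFS) of positronium and the lifetimes of its singlet (p-Ps) and triplet (o-Ps) ground states test bound-state QED with almost no hadronic input. Their expansions contain powers of $\alpha$ and of $L=\ln(1/\alpha)\simeq4.92$. Czarnecki's review [1] carries them to the relative order $\alpha^3L^2$, found in [2]. Since then the order $\alpha^2$ has been completed and the $\alpha^3L$ terms have been calculated [3–5]. Parts of the non-logarithmic $\alpha^3$ correction are also known (see [6] and the review [7]).

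Less is known in higher orders. Manohar and Stewart [8] used the velocity renormalization group to show that these three quantities have no relative $\alpha^4L^3$ term. They also summed a subset of the Lamb shift logarithms into a hyperbolic tangent, without claiming that it was complete. Penin, Pineda, Smirnov and Steinhauser [9] found the $\alpha^4L^2$ and $\alpha^5L^3$ terms in the *ratio* of the two decay rates. To our knowledge, the corresponding terms in the HFS and in the individual rates have not been determined.

We show that the highest possible logarithm at relative order $\alpha^N$ is $L^{\lfloor 2N/3\rfloor}$, and we find its coefficient for every $N$. The framework is that of [8]. The new ingredient is a counting argument, which shows that one differential equation with five terms contains all these logarithms. Its coefficients follow from published lower-order results.

## 2. Positronium spectrum

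### 2.1 Counting the logarithms

We use dimensionally regularized non-relativistic QED. The pair is described by $H_0=p^2/m-\alpha/r$, where $m$ is the electron mass, by further potentials, and by multipole couplings to ultrasoft photons of energy $\sim m\alpha^2$. Momenta are subtracted at $me^{-t}$ and energies at $me^{-2t}$. We take from [8,10] the following properties of this theory.

1. At $t=0$ the couplings are power series in $\alpha$.
2. The $t$-derivative of a coupling is a sum over the divergent graphs that require it as a counterterm. Each graph gives a number times the product of its couplings. The charge does not run.
3. At $t=L$ the matrix elements contain no further logarithms of $\alpha$.

(Virtual transitions between o-Ps and p-Ps involve the additional scale $m\alpha^4$. They begin at order $m\alpha^{13}$ and do not affect any term considered here.)

We measure each coupling by its effect in units of the binding energy $E_B=m\alpha^2/4$. These sizes multiply within a graph. A Coulomb exchange counts as 1, the Breit Hamiltonian as $\alpha^2$, and the emission and absorption of an electric dipole (E1) photon as $\alpha^3$. The M1 and E2 vertices are smaller than E1 by a factor $\alpha$, but parity forbids their interference with it. Hence every other type of ultrasoft photon counts as $\alpha^5$ or less. There is no perturbation of order $\alpha$. A correction to a photon vertex will be counted together with the photon it emits.

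Define the *degree* of a term by
$$\deg\,(\alpha^Nt^k)=2N-3k, \tag{1}$$
and likewise with $L$ in place of $t$. Let $\mathcal O_n$ denote a series whose terms all have degree at least $n$. Integration over $t$ lowers the degree by 3. The terms of degree 0, 1 and 2 are exactly $\alpha^NL^{\lfloor2N/3\rfloor}$. Our task is therefore to find each observable, divided by its lowest-order value, up to $\mathcal O_3$.

The equations of motion turn all operators containing $\partial^\mu F_{\mu\nu}$ into $e^+e^-$ contact interactions. This applies to the Darwin term, the slopes of form factors and the vacuum polarization. Three kinds of couplings remain:

- Long-range couplings, among which we include kinetic corrections and multipole vertices.
- Contact operators with derivatives or photon fields, collectively denoted by $h$.
- The leading contact interaction, with one coefficient for each spin state $S=p,o$:
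$$V=\frac{2\pi g_S}{\alpha m^2}\,\delta^3(\vec r),\qquad \langle V\rangle=E_B\,g_S. \tag{2}$$

We call an operator *scalar* if it is invariant under orbital rotations alone. A scalar operator that depends on spin must contain both spins. In the known Hamiltonians of orders $\alpha^2$ and $\alpha^3$ [4,11], the scalar spin–spin interaction is purely of the form (2). Their long-range spin dependence consists of the spin–orbit and tensor forces only.

### 2.2 Long-range interactions

A graph with a contact vertex needs only contact counterterms. The long-range couplings therefore evolve independently of $g_S$ and $h$. We first establish the following property.

**(A)** *The $t$-dependent part of the long-range couplings consists of $\alpha^5t$ terms, which are $\alpha t$ times operators of order $\alpha^4$, and of $\mathcal O_9$. Its scalar part is spin-independent through degree 9.*

At fixed $r\neq0$ the available scales are $m$, $1/r$ and the energy $E$. We consider in turn the logarithms of $mr$ and of $Er$.

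**Logarithms of $mr$.** These come from the running of one-particle operators. The charge, the magnetic moment and the terms tied to them by Lorentz invariance do not run. All other operators contain at least two field strengths and a factor $1/m^n$ with $n\ge3$. (Purely photonic operators first contribute at order $\alpha^7$ and play no role.)

A static charge can be decoupled from photons by a Wilson line, so operators with equal $n$ do not mix. Each step of the evolution thus raises $n$ and brings a factor $\alpha t$, of degree $-1$. There are at most $n-2$ such steps.

When the two photons are absorbed by the other particle, they produce a potential $\alpha^2/(m^nr^{n+1})$, of order $\alpha^{n+1}$. The degree is therefore at least
$$2(n+1)-(n-2)=n+4 .$$
Using the spin or the magnetic field of the other particle costs another $1/m$ and adds 2 to the degree. There are three cases.

- For $n=3$ the operators are $\vec E^2$ and $\vec B^2$. They give a spin-independent $\alpha^5t$ term. Including both spins raises the degree to at least 11.
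- For $n=4$ parity requires a magnetic field, or equivalently $\partial_0\vec E$. The degree is at least 10.
- For $n\ge5$ the degree is at least 9, and at least 11 with both spins.

**Logarithms of $Er$.** Each of these needs its own ultrasoft photon. It adds 3 to the degree for an E1 photon, and at least 7 otherwise.

An E1 photon converts a potential $V(\vec q)$ into a multiple of $\alpha t\,(\vec q^{\,2}/m^2)V(\vec q)$ [8]. For the Coulomb potential the result is a contact term. The first long-range terms are therefore $\alpha^5t$ and $\alpha^6t$, and a further logarithm raises the degree to at least 10.

The spin–orbit force and all spin-dependent photon vertices other than M1 cost $\alpha^2$ per spin. At the orders in question, terms with a single M1 vertex vanish by parity. This leaves two ways for both spins to enter the $\alpha^5t$ and $\alpha^6t$ terms.

- An E1 photon may act on the spin–spin potential of order $\alpha^2$ or $\alpha^3$. The scalar part of the result is again a contact term.
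- A photon may join two spin M1 vertices. These commute with $H_0$, so the divergence is proportional to $(H_0-E)^3$ and vanishes by the equation of motion.

Neither gives a scalar long-range interaction, which establishes (A).

### 2.3 Contact interactions

Next we show that
$$g_S=\mathcal O_3,\qquad g_o-g_p=\mathcal O_4,\qquad h=\mathcal O_6,\qquad h_o-h_p=\mathcal O_7, \tag{3}$$
where the last relation refers to the $S$-wave operators. These bounds hold at $t=0$, where $g_S\sim\alpha^2$ and $h\sim\alpha^4$.

A graph with one contact vertex and only Coulomb exchanges is finite in dimensional regularization. Indeed, the equation of motion reduces it to a polynomial in $E$ times the wave functions at the origin (or their $l$-th derivatives, for angular momentum $l$). At a given order in $\alpha$, the evolution equations thus involve the contact couplings only at lower orders. We can prove (3) by induction on that order.

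Assume (3) and consider graphs between $S$ waves. By rotational invariance, a graph with just one non-scalar insertion vanishes. Two non-scalar Breit insertions have degree 8, and any other such pair has degree at least 10. A single Breit insertion is finite. With (A), this leaves the divergent graphs in Table 1.

*Table 1. Divergent $S$-wave graphs that begin at degree 9 or lower. Each may contain any number of Coulomb exchanges.*

| Degree | Term | Insertions | Coefficient depends on spin |
|---|---|---|---|
| 6 | $\alpha^3$ | E1 photon or $\alpha^3$ potential | no |
| 6 | $g_S^2$ | two contact vertices | no |
| 7 | $\alpha^2g_S$ | scalar Breit term and contact vertex | no |
| 7 | $\alpha^5t$ | running long-range potential | no |
| 8 | $\alpha^4$ | two Breit terms or an $\alpha^4$ potential | yes |
| 9 | $\alpha^3g_S$ | first row with a contact vertex | no |
| 9 | $g_S^3,\ g_Sh$ | contact vertices only | no |
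| 9 | $\alpha^6t,\ldots$ | running long-range couplings | no |

The table shows that $dg_S/dt=\mathcal O_6$. Its spin dependence begins with $g_o^2-g_p^2=\mathcal O_7$. Integration gives the first two bounds in (3).

A contact operator with $j$ derivatives and $i$ explicit powers of $\alpha$ has order $\alpha^{i+j+1}$. In any partial wave, the graphs of degree at most 8 are graphs of order $\alpha^4$ or lower, with couplings rescaled by their running. A counterterm with $j\ge2$ would then have $i\le1$. This means a single interaction and no loop, so there is no such divergence.

Hence $dh/dt=\mathcal O_9$. In the $S$ wave the degree-9 entries have spin-independent coefficients, so by (3) their triplet–singlet difference is $\mathcal O_{10}$. Integration gives the last two bounds and closes the induction.

The coefficient of $g_S^2$ follows from the term with one Coulomb exchange in the Green function at the origin,
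$$-\int d^3r\left(\frac{m}{4\pi r}\right)^2\frac{\alpha}{r}=-\frac{m^2\alpha}{4\pi}\int\frac{dr}{r}.$$
Placed between two vertices (2), this gives $-g_S^2/2$.

The term $\alpha^2g_S$ can be removed by shifting $g_S$ by a real, spin-independent multiple of $\alpha^2$. Calling the shifted coupling $G_S$, we obtain
$$\frac{dG_S}{dt}=c\,\alpha^3-\frac12G_S^2+2q_S\alpha^4-2\lambda\alpha^5t+R_S,\qquad G_S(0)=2s_S\alpha^2+O(\alpha^3). \tag{4}$$
Here $c$, $\lambda$, $q_S$ and $s_S$ are numbers, and the remainder satisfies
$$R_S=\mathcal O_9,\qquad R_o-R_p=\mathcal O_{10}. \tag{5}$$
The first two terms of (4) form the equation solved in [8]. Similar flows of a contact coupling in the relativistic Coulomb problem were studied in [12].

Finally, property 3 and the bounds (3) give the observables:
$$E_S=E_B\left[-1+{\rm const}\cdot\alpha^2+G_S(L)+\mathcal O_6\right],\qquad
\Delta\nu=E_B\,{\rm Re}\left[G_o(L)-G_p(L)+\mathcal O_7\right]. \tag{6}$$
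The lowest-degree terms omitted from $\Delta\nu$ are $g_o^2-g_p^2$ and $h_o-h_p$.

### 2.4 Hyperfine splitting

The numbers in (4) are fixed by known results. The logarithms of degree at most 5 in $E_S/E_B$, through order $m\alpha^7$, are [8,13,14]
$$\begin{aligned}
\delta E_p&=\frac{3}{4\pi}m\alpha^5L-\frac18m\alpha^6L-\frac{23}{60\pi}m\alpha^7L^2,\\
\delta E_o&=\frac{3}{4\pi}m\alpha^5L+\frac1{12}m\alpha^6L-\frac{151}{120\pi}m\alpha^7L^2 .
\end{aligned} \tag{7}$$
Iteration of (4) gives for the same terms
$$\delta E_S=\frac c4\,m\alpha^5L+\frac{q_S-s_S^2}{2}\,m\alpha^6L-\frac{c\,s_S+\lambda}{4}\,m\alpha^7L^2. \tag{8}$$

The imaginary part of (4) gives a relative correction $-2s_S\alpha^2L$ to the decay rate. The known values are $2\alpha^2L$ for p-Ps and $-\alpha^2L/3$ for o-Ps [15]. Comparison yields
$$s_p=-1,\quad s_o=\frac16,\quad q_p=\frac34,\quad q_o=\frac7{36},\quad c=\frac3\pi,\quad\lambda=\frac{68}{15\pi}. \tag{9}$$

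Three checks are available at this point.

- Both lines of (7) give the same $\lambda$, as required by (A).
- The values of $s_S$, taken from the decay rates, reproduce the lowest-order splitting: $m\alpha^4(s_o-s_p)/2=7m\alpha^4/12$.
- Equation (4) gives the level shift $-3m\alpha^8L^3/(8\pi^2)$ found in [8].

To solve (4), define $u_S(t)$ by the Airy equation
$$u_S''=\left(\frac{3\alpha^3}{2\pi}+q_S\alpha^4-\frac{68\alpha^5}{15\pi}\,t\right)u_S,\qquad u_S(0)=1,\quad u_S'(0)=s_S\alpha^2. \tag{10}$$
The function $2u_S'/u_S$ satisfies (4) without $R_S$. Therefore
$$G_S=2u_S'/u_S+\mathcal O_6. \tag{11}$$

Now subtract the two equations (4), and let $\Delta G=G_o-G_p$. Since $\Delta G=\mathcal O_4$, Eqs. (5) and (11) give
$$\frac{d\,\Delta G}{dt}=-\left(\frac{u_o'}{u_o}+\frac{u_p'}{u_p}\right)\Delta G-\frac{10}{9}\alpha^4+\mathcal O_{10}. \tag{12}$$
The initial value is needed through order $\alpha^3$, where it is fixed by the one-loop HFS of Karplus and Klein [16]. Integrating (12) and using (6), we find
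$$\boxed{\;\Delta\nu=\frac{m\alpha^4}{u_o(L)\,u_p(L)}\left[\frac7{12}-\frac\alpha\pi\left(\frac89+\frac{\ln2}{2}\right)-\frac{5\alpha^2}{18}\int_0^Lu_ou_p\,dt+\mathcal O_3\right]\;} \tag{13}$$
This formula gives the complete coefficient of $m\alpha^{4+N}L^{\lfloor2N/3\rfloor}$ for every $N$, and shows that no higher power of $L$ occurs. Its degree-zero part is
$$\frac{7m\alpha^4}{12\cosh^2z},\qquad z=\sqrt{\frac{3\alpha^3}{2\pi}}\;L. \tag{14}$$

To expand (13), put $x=\alpha^2L$ and $\kappa=2\pi\lambda/3=136/45$. In the following, dots stand for terms of degree at least 3 or of order at least $\alpha^7$. From (10),
$$u_S=1+s_Sx+\frac{z^2}2+\frac{q_S}2x^2+\frac{s_S-\kappa}6xz^2+\frac{z^4}{24}+\ldots$$
For any two spin labels $a,b$, with $\sigma=s_a+s_b$, it follows that
$$\frac1{u_au_b}=1-\sigma x-z^2+\left(\sigma^2-s_as_b-\frac{q_a+q_b}2\right)x^2+\frac{4\sigma+\kappa}3xz^2+\frac23z^4+\ldots \tag{15}$$
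and
$$\frac{\alpha^2}{u_au_b}\int_0^Lu_au_b\,dt=x-\frac\sigma2x^2-\frac23xz^2+\ldots \tag{16}$$

For the HFS, $\sigma=-5/6$. The terms $x$ and $z^2$ in (13) reproduce the known $\frac5{24}m\alpha^6L-\frac7{8\pi}m\alpha^7L^2$. The coefficients of $x^2$ and $xz^2$ are, respectively,
$$\frac7{12}\cdot\frac7{18}-\frac5{18}\cdot\frac5{12}=\frac19,\qquad
-\frac7{12}\cdot\frac{14}{135}+\frac5{18}\cdot\frac23=\frac{101}{810}.$$
Adding the $z^4$ term and the product of the one-loop correction with $-z^2$, we obtain the first three new contributions:
$$\delta\Delta\nu=\left(\frac19+\frac{16+9\ln2}{12\pi^2}\right)m\alpha^8L^2+\frac{101}{540\pi}\,m\alpha^9L^3+\frac7{8\pi^2}\,m\alpha^{10}L^4. \tag{17}$$

## 3. Positronium decays

Annihilation gives imaginary parts to the contact couplings, and $\Gamma_S=-2\,{\rm Im}\,E_S$. These parts evolve according to the same graphs, with one contact vertex replaced by its imaginary part.

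At $t=0$, ${\rm Im}\,h$ is suppressed by $\alpha^2$ relative to ${\rm Im}\,g_S$ of the same annihilation channel. By Section 2.3, the graphs through which ${\rm Im}\,g_S$ feeds ${\rm Im}\,h$ multiply it by $\mathcal O_6$. Hence ${\rm Im}\,h/{\rm Im}\,g_S=\mathcal O_3$. To act back on ${\rm Im}\,g_S$, it needs another insertion, of degree at least 3.

One more process must be considered for o-Ps. After emitting an ultrasoft photon, the pair can annihilate into two hard photons [17], which gains a factor $1/\alpha$ over three-photon annihilation. This requires either an M1 photon, or an E1 photon followed by $P$-wave annihilation. Each route costs $\alpha^5$. The net factor $\alpha^4$ has degree 8 and can be neglected.

The imaginary part of (4) is therefore
$$\frac{d}{dt}\ln|{\rm Im}\,G_S|=-{\rm Re}\,G_S+\mathcal O_6=-\frac{2u_S'}{u_S}+\mathcal O_6 .$$
Corrections to the matrix element at $t=L$ are of relative size $\mathcal O_3$. The initial value is fixed by the lowest-order rate $\Gamma_S^{(0)}$ and its one-loop coefficient $A_S$. Thus
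$$\boxed{\;\Gamma_S=\Gamma_S^{(0)}\left[\frac{1+A_S\,\alpha/\pi}{u_S(L)^2}+\mathcal O_3\right]\;} \tag{18}$$
As with the HFS, this gives the highest logarithm in every order. The explicit terms follow from (15) with $a=b$.

### 3.1 Parapositronium decays

Here $\Gamma_p^{(0)}=m\alpha^5/2$ and $A_p=\pi^2/4-5$ [1]. Equation (18) reproduces the term $-3\alpha^3L^2/(2\pi)$ of [2], which was not used as input. The coefficient of $\alpha^4L^2$ is $\frac94-\frac{3A_p}{2\pi^2}$, and the new terms are
$$\frac{\delta\Gamma_p}{\Gamma_p^{(0)}}=\left(\frac{15}8+\frac{15}{2\pi^2}\right)\alpha^4L^2-\frac{112}{45\pi}\,\alpha^5L^3+\frac3{2\pi^2}\,\alpha^6L^4. \tag{19}$$

### 3.2 Orthopositronium decays

Here $\Gamma_o^{(0)}=2(\pi^2-9)m\alpha^6/(9\pi)$ and $A_o=-10.28661$ [1]. The known $\alpha^3L^2$ term is again reproduced, and the new terms are
$$\frac{\delta\Gamma_o}{\Gamma_o^{(0)}}=-\left(\frac19+\frac{3A_o}{2\pi^2}\right)\alpha^4L^2+\frac{98}{45\pi}\,\alpha^5L^3+\frac3{2\pi^2}\,\alpha^6L^4. \tag{20}$$

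In the ratio $\Gamma_o/\Gamma_p$ the logarithms enter through
$$\frac{u_p^2}{u_o^2}=1-\frac73\alpha^2L+\frac{83}{36}\alpha^4L^2+\frac7{6\pi}\alpha^5L^3+\ldots$$
These orders of the ratio were first calculated in [9] and are not claimed as new.

The known $\alpha^3L$ corrections test a degree-9 entry of Table 1. If the coefficient of $\alpha^3g_S$ is spin-independent, the $\alpha^3L$ term of $\ln(\Gamma_o/\Gamma_p)$ must come entirely from $-\Delta G(0)L$. Its coefficient must then be $\frac4\pi\left(\frac89+\frac{\ln2}2\right)$. The direct calculations [5] give
$$\frac1\pi\left[\left(\frac{229}{30}-8\ln2\right)-\left(\frac{367}{90}-10\ln2\right)\right]=\frac1\pi\left(\frac{32}9+2\ln2\right),$$
which is the same number.

## 4. Some implications for precision tests

Table 2 gives the sizes of the new terms, for $\alpha^{-1}=137.036$ and $m\alpha^8=993.6$ Hz.

*Table 2. Numerical values of Eqs. (17), (19) and (20).*

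| Relative order | $\delta\Delta\nu$ [kHz] | $\delta\Gamma_p/\Gamma_p^{(0)}$ | $\delta\Gamma_o/\Gamma_o^{(0)}$ |
|---|---|---|---|
| $\alpha^4L^2$ | 7.189 | $1.81\times10^{-7}$ | $1.00\times10^{-7}$ |
| $\alpha^5L^3$ | 0.051 | $-2.0\times10^{-9}$ | $1.7\times10^{-9}$ |
| $\alpha^6L^4$ | 0.003 | $1.3\times10^{-11}$ | $1.3\times10^{-11}$ |

The HFS increases by 7.24 kHz. This is comparable to individual non-logarithmic contributions of order $m\alpha^7$, such as the 11.5 kHz from three-photon annihilation [18]. It will be needed for a prediction at the 10 kHz level.

The new terms do not by themselves reduce the present theoretical error of about 0.2 MHz [6], which is set by the incomplete $m\alpha^7$ constant. The single logarithm $m\alpha^8L$ also remains unknown. The results do show that the highest logarithms cannot explain the difference of about 3 MHz between theory and the measurement [19] discussed in [1]. The corrections to both lifetimes are far below the experimental errors.

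The next-to-next-to-leading logarithmic series, of relative order $\alpha^{k+2}L^k$, is now complete for all three observables. Its terms with $k=0,1$ were known, and those with $k=2,3,4$ are given above. Those with $k\ge5$ have negative degree and vanish.

## 5. Summary

Within the velocity renormalization group, the highest logarithms in the positronium HFS and lifetimes are governed by one contact coupling for each spin state. Equations (13) and (18) sum these logarithms to all orders. They extend the known logarithmic corrections from relative order $\alpha^3$ to every higher order, beginning with the $m\alpha^8\ln^2\alpha$ term of the splitting and the $\alpha^4\ln^2\alpha$ terms of the two decay rates.
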